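\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of the integral representation for continuum limits
of multi-body lattice energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braides and Kreutz showed that lattice energies with multi-body interactions of
arbitrary range $\Gamma$-converge, up to subsequences, to an integral functional
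on a Sobolev space. We give a short proof of this theorem under the same
hypotheses. It rests on one inequality, which compares the energy distribution
of a recovery sequence with that of any other sequence. Neither the localization
method nor an abstract integral-representation theorem is used. We also describe
the open sets on which the localized form of the result is valid.
\end{abstract}

\section{Introduction}
The subject of this paper is the continuum description of atomistic energies
when the lattice spacing $\e$ tends to zero. Given $\Omega\subset\RR^N$ and
$u:\Omega\cap\e\ZZ^N\to\RR^n$, one considers
\[
F_\e(u)=\sum_{i\in\Omega\cap\e\ZZ^N}\e^N\phi_i^\e(u)
\]
and asks whether the $\Gamma$-limits of $F_\e$ have the form
$\int_\Omega f(x,\nabla u)\dx$ on $W^{1,p}(\Omega;\RR^n)$. For pair interactions
this was proved by Alicandro and Cicalese \cite{AC}. Braides and Kreutz \cite{BK}
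allowed each $\phi_i^\e$ to depend on the whole configuration. Informally, their
assumptions are the following.

\smallskip
(i) ({\em invariance and growth}) $\phi_i^\e$ is unchanged when a constant is
added to $u$, has $p$-growth on linear maps, and controls the nearest-neighbour
differences at $i$;

(ii) ({\em decaying non-locality}) the values of $u$ at a fixed distance from $i$
have a vanishing effect on $\phi_i^\e(u)$;

(iii) ({\em controlled non-convexity}) the energy of $\psi u+(1-\psi)v$, with
$0\le\psi\le1$, is bounded in terms of the energies of $u$ and $v$.

\smallskip
The proof in \cite{BK} follows De Giorgi's localization method. A lower bound is
obtained by slicing, and an upper bound by an inductive construction on
piecewise-affine functions. The $\Gamma$-limsup is then shown to be subadditive,
inner regular and local. The De Giorgi--Letta criterion makes the limit a
measure, and the representation theorem of Buttazzo and Dal Maso \cite{BDM} makes
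it an integral. Localization is also the method of later work on related
energies, such as \cite{BBC,AT}. The proof given here replaces this scheme by two
observations.

\smallskip
$\bullet$ {\em A comparison inequality.} Let $\mu$ be the limit of the energy
measures of a recovery sequence for $u$, and $\nu$ that of an arbitrary sequence
converging to $v$. Inserting the second sequence into the first on many small
cubes, up to additive constants, we obtain for every $\eta\in(0,1)$
\begin{equation}\label{intro}
\mu\le\nu+C\eta\,(\mu+\nu+\LL)+C\eta^{-p}|\nabla u-\nabla v|^p\LL ,
\end{equation}
where $\LL$ is the Lebesgue measure. For $v=0$ this shows that $\mu$ has a
density. For linear $v$ it shows that the density is a continuous function of
$\nabla u(x)$, which defines $f$. For $v=u$ it is the liminf inequality.

$\bullet$ {\em Lipschitz functions are interpolations of constants.} A scalar
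function with $|z|\le\Lambda$ equals $\psi\Lambda+(1-\psi)(-\Lambda)$ with
$\psi=\frac12(1+z/\Lambda)$. Hence (iii) bounds the energy of Lipschitz functions
directly, and no triangulation is needed.

\smallskip
From the theory of $\Gamma$-convergence we use only sequential compactness and
the lower semicontinuity of $\Gamma$-limits. Several of the ingredients have
precedents. Limits of energy measures are the basis of the blow-up method
\cite{FMu}, and are used in \cite{FMa} to show that a relaxed functional is a
measure. The closest argument we know is that of \cite{BCLP}, where, for
continuum integrals, estimates on the limit energy densities of recovery
sequences replace the fundamental estimate. Modifying a function on small cubes
and then using lower semicontinuity is an idea of \cite{DMM,BFM}. The choice of a
transition layer by averaging goes back to De Giorgi \cite{DG}, and the
construction of $f$ from linear maps is as in \cite{BDM}. Lattice paths are used
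as in \cite[Lemma 3.6]{AC}, and an extension of the energy beyond $\Omega$ already
appears in \cite{BK}. What we add is the estimate \eqref{intro} for energies with
no integral structure, and the reduction of the theorem to the two observations
above.

One point in the statement needs a correction. Theorem 3.2 of \cite{BK} (we refer
throughout to the arXiv version) asserts in addition that the energies localized
to any open set $A\subset\Omega$ converge to $\int_Af(x,\nabla u)\dx$. Taken
literally this is false, since an open set of small measure can contain all the
nodes of a sequence of lattices. We prove the assertion whenever
$|\partial A|=0$, and for all open sets in the usual sense of inner regular
envelopes. We then extend it to every $A$ whose volume is correctly computed by
counting nodes, a condition which cannot be weakened.

\smallskip
Section \ref{NOT} fixes the notation. Section \ref{MT} contains the hypotheses,
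the theorem and its proof. Section \ref{OPEN}, which is not needed for that
proof, deals with irregular open sets.

\section{Notation and preliminaries}\label{NOT}
Throughout, $1<p<\infty$ and $\Omega\subset\RR^N$ is a bounded open set with
Lipschitz boundary. We write $\mathcal A(\Omega)$ for the family of its open
subsets, $Q_\delta(x)$ for the closed coordinate cube with centre $x$ and side
$\delta$, and $|S|=\LL(S)$ for the Lebesgue measure. Matrices
$M\in\RR^{n\times N}$ carry the norm $|M|=(\sum_{m=1}^N|Me_m|^p)^{1/p}$; with
another norm, lower bounds $c(|M|^p-1)$ are to be read as $c|M|^p-C$. The letter
$C$ denotes constants depending only on $n,N,p,\Omega$ and the constants in the
hypotheses below.

\smallskip\noindent{\bf Lattice functions.}
Let $Z_\e=\e\ZZ^N$ and $Z_\e(S)=Z_\e\cap S$. A function on $Z_\e$ is identified
with its interpolation that is constant on each cell $Q_\e(i)$. A function on
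$Z_\e(\Omega)$ is first set equal to $0$ at the other nodes. Continuous functions
are regarded as lattice functions by restriction. For $g:Z_\e\to[0,+\infty]$ we
put
\[
\langle g\rangle_S=\sum_{i\in Z_\e(S)}\e^Ng(i).
\]
For $\xi\in\ZZ^N\setminus\{0\}$ let
$D_\e^\xi z(i)=(z(i+\e\xi)-z(i))/(\e|\xi|)$, and let $D^0_\e z=0$. The matrix with
columns $D_\e^{e_m}z$ is denoted by $\nabla_\e z$. We have the product rule
\begin{equation}\label{product}
D_\e^{e_m}(\psi z)(i)=\psi(i)D_\e^{e_m}z(i)+D_\e^{e_m}\psi(i)\,z(i+\e e_m).
\end{equation}
If $\e_k\to0$ and $z_k\to z$ in $L^p(A;\RR^n)$ with $A$ open, then
$\nabla_{\e_k}z_k\to\nabla z$ as distributions in $A$, as one sees by moving the
difference quotients onto the test function. Since $p>1$, it follows that
\begin{equation}\label{wlsc}
\int_A|\nabla z|^p\dx\le\liminf_k\,\langle|\nabla_{\e_k}z_k|^p\rangle_A ,
\end{equation}
where the left-hand side is $+\infty$ if $z\notin W^{1,p}(A;\RR^n)$.

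\smallskip\noindent{\bf $\Gamma$-convergence.}
For functionals $G_k$ on a metric space, the $\Gamma$-liminf and the
$\Gamma$-limsup at $u$ are the infima of $\liminf_kG_k(u_k)$ and of
$\limsup_kG_k(u_k)$ over all sequences $u_k\to u$. Both are lower semicontinuous
in $u$. If they coincide, their common value $G$ is the $\Gamma$-limit; it is also
the $\Gamma$-limit of every subsequence, and each $u$ has a recovery sequence
$u_k\to u$ with $G_k(u_k)\to G(u)$. On a separable metric space every sequence of
functionals has a $\Gamma$-convergent subsequence. See
\cite[Chapters 6 and 8]{DM}.

\smallskip\noindent{\bf Measures.}
Convergence of non-negative measures in an open set $U$ means weak$^*$
convergence, with test functions in $C_c(U)$. Sequences with bounded mass have
convergent subsequences. If $\mu_k\to\mu$ in $U$, then
$\limsup_k\mu_k(T)\le\mu(T)$ for compact $T\subset U$, and
$\mu(U)\le\liminf_k\mu_k(U)$.

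\section{The main result}\label{MT}
For each $i\in Z_\e(\Omega)$ let $\phi_i^\e(z)\in[0,+\infty)$ be defined for all
$z:Z_\e(\Omega)\to\RR^n$. (In \cite{BK} this number is written
$\phi_i^\e(\{z_{j+i}\}_j)$.) For $A\in\mathcal A(\Omega)$ we set
\begin{equation}\label{energy}
F_\e(z,A)=\sum_{i\in Z_\e(A)}\e^N\phi_i^\e(z),
\end{equation}
and $F_\e(\cdot,A)=+\infty$ on the rest of $L^p(\Omega;\RR^n)$.

\subsection{Hypotheses on the energy densities}
The hypotheses are those of \cite{BK}. They are required for all $\e>0$,
$i\in Z_\e(\Omega)$ and $z,w:Z_\e(\Omega)\to\RR^n$. The symbol $\sum'$ denotes the
sum over those $j\in Z_\e$ and $\xi\in\ZZ^N$ for which $i+j$ and $i+j+\e\xi$ lie
in $\Omega$.

\smallskip
(H1) ({\em translational invariance}) $\phi_i^\e(z+a)=\phi_i^\e(z)$ for all
$a\in\RR^n$.

\smallskip
(H2) ({\em bound on linear maps}) $\phi_i^\e(Mx)\le C(|M|^p+1)$ for all
$M\in\RR^{n\times N}$.

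\smallskip
(H3) ({\em equi-coerciveness}) There is $c>0$ such that
$\phi_i^\e(z)\ge c(|\nabla_\e z(i)|^p-1)$ if $i$ is an {\em inner node}, that is,
if $i+\e e_m\in\Omega$ for $m=1,\dots,N$.

\smallskip
(H4) ({\em decaying non-locality}) For every $\delta>0$ there are
$C_{\e,\delta}^{j,\xi}\ge0$, with $\sum_{j,\xi}C_{\e,\delta}^{j,\xi}\to0$ as
$\e\to0$, such that if $z=w$ on $Z_\e(Q_\delta(i)\cap\Omega)$ then
\[
\phi_i^\e(z)\le\phi_i^\e(w)
+{\sum}'C_{\e,\delta}^{j,\xi}\bigl(|D_\e^\xi z(i+j)|^p+1\bigr).
\]

(H5) ({\em controlled non-convexity}) There are $C_\e^{j,\xi}\ge0$ with
\[
\limsup_{\e\to0}\sum_{j,\xi}C_\e^{j,\xi}<+\infty,\qquad
\lim_{\e\to0}\sum_{\max\{|j|,\e|\xi|\}>\delta}C_\e^{j,\xi}=0
\quad\hbox{for all }\delta>0,
\]
such that for every $\psi:Z_\e(\Omega)\to[0,1]$
\begin{align*}
\phi_i^\e(\psi z+(1-\psi)w)\le{}&C\bigl(\phi_i^\e(z)+\phi_i^\e(w)\bigr)\\
&+{\sum}'C_\e^{j,\xi}\,(\ell^p+1)\,|(z-w)(i+j+\e\xi)|^p\\
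&+{\sum}'C_\e^{j,\xi}\bigl(|D_\e^\xi z(i+j)|^p+|D_\e^\xi w(i+j)|^p+1\bigr),
\end{align*}
where $\ell$ is the largest difference quotient of $|\psi(x)-\psi(y)|/\e$ between
nearest neighbours $x,y\in Z_\e(\Omega)$.

\begin{remark}
We shall use (H2) only for $M=0$.
\end{remark}

\subsection{Compactness and integral representation}

\begin{theorem}[Integral representation]\label{main}
Assume {\rm(H1)--(H5)}. Every sequence of positive numbers tending to $0$ has a
subsequence $(\e_k)$ with the following property. There is a Carath\'eodory
function $f:\Omega\times\RR^{n\times N}\to[0,+\infty)$, quasiconvex in the second
variable, with
\begin{equation}\label{growth}
c(|M|^p-1)\le f(x,M)\le C(|M|^p+1),
\end{equation}
such that $F_{\e_k}(\cdot,\Omega)$ $\Gamma$-converges in $L^p(\Omega;\RR^n)$ to
\[
F(u)=\begin{cases}\displaystyle\int_\Omega f(x,\nabla u)\dx
&\hbox{if }u\in W^{1,p}(\Omega;\RR^n),\\ +\infty&\hbox{otherwise.}\end{cases}
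\]
Moreover, for all $u\in W^{1,p}(\Omega;\RR^n)$ and $A\in\mathcal A(\Omega)$, the
$\Gamma$-liminf $F'$ and the $\Gamma$-limsup $F''$ of $F_{\e_k}(\cdot,A)$ satisfy
\begin{equation}\label{sandwich}
\int_Af(x,\nabla u)\dx\le F'(u,A)\le F''(u,A)
\le\int_{\overline A\cap\Omega}f(x,\nabla u)\dx .
\end{equation}
In particular, if $|\partial A|=0$ then
\begin{equation}\label{local}
\Gamma\hbox{-}\lim_kF_{\e_k}(u,A)=\int_Af(x,\nabla u)\dx ,
\end{equation}
and for every open $A$ this integral is the supremum of $F'(u,A')$, and of
$F''(u,A')$, over the open sets $A'\subset\subset A$.
\end{theorem}

We first extend the energy to the whole lattice, so that it is coercive at every
node. For $z:Z_\e\to\RR^n$ set
\[
W_\e(z)(i)=\begin{cases}
\phi_i^\e(z)&\hbox{if $i\in Z_\e(\Omega)$ is an inner node},\\
\phi_i^\e(z)+|\nabla_\e z(i)|^p&\hbox{for the other $i\in Z_\e(\Omega)$},\\
|\nabla_\e z(i)|^p&\hbox{if }i\notin\Omega,
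\end{cases}
\]
and define the {\em energy measure} of $z$ by
$E_\e(z,S)=\langle W_\e(z)\rangle_S$. Then $F_\e(z,A)\le E_\e(z,A)$, with equality
if $A\subset\subset\Omega$ and $\e$ is small. By (H1)--(H3),
\begin{equation}\label{basic}
W_\e(z+a)=W_\e(z),\qquad W_\e(0)\le C,\qquad|\nabla_\e z|^p\le C(W_\e(z)+1).
\end{equation}
Hypotheses (H4) and (H5) can now be written in terms of convolutions
$\kappa*g(i)=\sum_{y\in Z_\e}\kappa(y)g(i+y)$.

\begin{proposition}\label{kernels}
There are non-negative kernels $\rho_{\e,\delta}$ and $\kappa_\e$ on $Z_\e$ such
that for every $\delta>0$, as $\e\to0$,
\[
\sum_y\rho_{\e,\delta}(y)\to0,\qquad\sum_y\kappa_\e(y)\le C,\qquad
\sum_{|y|>\delta}\kappa_\e(y)\to0,
\]
and such that the following hold for small $\e$ and all $z,w:Z_\e\to\RR^n$. If
$z-w$ is constant on $Z_\e(Q_\delta(i))$, then at the node $i$
\begin{equation}\label{far}
W_\e(z)\le W_\e(w)+\chi_\Omega\,\rho_{\e,\delta}*(1+|\nabla_\e z|^p).
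\end{equation}
If $\psi:\RR^N\to[0,1]$ is Lipschitz, then at every node
\begin{align}\label{mix}
W_\e(\psi z+(1-\psi)w)\le{}&C\bigl(W_\e(z)+W_\e(w)+1\bigr)\\
&+\kappa_\e*\bigl(|\nabla_\e z|^p+|\nabla_\e w|^p+(1+\Lip\psi)^p|z-w|^p\bigr).
\nonumber
\end{align}
\end{proposition}

\begin{proof}
Let $\gamma_\xi$ be the set of vertices of a shortest nearest-neighbour path from
$0$ to $\xi$ in $\ZZ^N$. Its points satisfy $|y|\le|\xi|$. Telescoping along the
path and using Jensen's inequality,
\[
|D_\e^\xi z(i+j)|^p\le\frac C{\#\gamma_\xi}\sum_{y\in\gamma_\xi}
|\nabla_\e z(i+j+\e y)|^p .
\]
To define $\rho_{\e,\delta}$, spread each weight $C\,C_{\e,\delta}^{j,\xi}$ evenly
over $j+\e\gamma_\xi$. To define $\kappa_\e$, do the same with
$C\,C_\e^{j,\xi}$, add the weight $C_\e^{j,\xi}$ at $j+\e\xi$, and add a constant
weight at $0,\e e_1,\dots,\e e_N$. The weights with index $(j,\xi)$ stay within
distance $|j|+\e|\xi|$ of the origin, so the kernels have the stated properties.
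The contribution of $\phi_i^\e$ to \eqref{far} and \eqref{mix} is estimated by
(H1), (H4) and (H5). The added term $|\nabla_\e z(i)|^p$ is the same on both sides
of \eqref{far} when $\e\le\delta/2$, and in \eqref{mix} it is estimated by
\eqref{product}.
\end{proof}

From now on $\e=\e_k\to0$, and we write $k$ for the index $\e_k$. Fix an open ball
$B\supset\overline\Omega$, and let $X_k$ be the space of lattice functions
vanishing at the nodes outside $B$. Passing to a subsequence, we may assume that
the functionals equal to $E_k(\cdot,\RR^N)$ on $X_k$, and to $+\infty$ elsewhere,
$\Gamma$-converge in $L^p(\RR^N;\RR^n)$ to a functional $G$. Functions in
$W_0^{1,p}(B;\RR^n)$ are extended by $0$.

\begin{proposition}\label{upper}
If $u\in C_c^\infty(B;\RR^n)$, then $W_k(u)$ is bounded uniformly for large $k$.
Moreover, $G$ is finite on $W_0^{1,p}(B;\RR^n)$.
\end{proposition}

\begin{proof}
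Let $z:\RR^N\to\RR^n$ be bounded and Lipschitz, and put
$\Lambda=1+\sup|z|+\Lip z$. Let $b_1,\dots,b_n$ be the canonical basis of $\RR^n$,
$z^0=0$ and $z^l=z^{l-1}+z_lb_l$. Then
\[
z^l=\psi\,(z^{l-1}+\Lambda b_l)+(1-\psi)(z^{l-1}-\Lambda b_l),\qquad
\psi=\tfrac12(1+z_l/\Lambda),
\]
where $0\le\psi\le1$ and $\Lip\psi\le1$. By \eqref{basic} and \eqref{mix},
$W_k(z^l)\le C(W_k(z^{l-1})+\Lambda^p)$. After $n$ steps we get
$W_k(z)\le C\Lambda^p$, which proves the first claim.

Now let $u\in C_c^\infty(B;\RR^n)$, $\delta\in(0,1)$ and
$s_\delta(x)=\max_{Q_{2\delta}(x)}|\nabla u|$. Fix a smooth $\theta$ supported in
$Q_2(0)$ and equal to $1$ on $Q_1(0)$. For a node $i$, the function
$z(x)=\theta(\frac{x-i}\delta)(u(x)-u(i))$ has $\Lambda\le1+Cs_\delta(i)$, and
$u-z$ is constant on $Q_\delta(i)$. By \eqref{far},
\[
W_k(u)(i)\le C(1+s_\delta(i)^p)+o(1)
\]
uniformly in $i$. For large $k$ we have $W_k(u)=0$ outside $B$. Summing over $i$,
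and letting $k\to\infty$ and then $\delta\to0$, we obtain
$G(u)\le C\int_B(1+|\nabla u|^p)\dx$. This bound extends to $W_0^{1,p}(B;\RR^n)$ by
density and the lower semicontinuity of $G$.
\end{proof}

We call a sequence $z_k\in X_k$ {\em admissible} if it converges in
$L^p(\RR^N;\RR^n)$ and $\langle|\nabla_kz_k|^p\rangle_{\RR^N}$ is bounded. Its
limit belongs to $W^{1,p}(\RR^N;\RR^n)$ by \eqref{wlsc}. Summing \eqref{far} gives
the following locality property.

\smallskip
(L) {\em If $z_k$ is admissible and $z_k-w_k$ is constant on a
$\delta$-neighbourhood of $S$, with $\delta>0$ independent of $k$, then
$E_k(z_k,S)\le E_k(w_k,S)+o(1)$.}

\smallskip\noindent
No bound on $w_k$ is needed here. The corresponding consequence of \eqref{mix} is
the next statement.

\begin{proposition}\label{layer}
Let $u_k\to u$ and $v_k\to v$ be admissible. Suppose that their energy measures
converge in an open set $U$ to $\mu$ and $\nu$, and put $\lambda=\mu+\nu+\LL$. If
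$T\subset U$ is compact, $a\in\RR^n$ and $\psi:\RR^N\to[0,1]$ is Lipschitz, then
\[
\limsup_kE_k\bigl(\psi(v_k+a)+(1-\psi)u_k,T\bigr)
\le C\lambda(T)+C(1+\Lip\psi)^p\int_T|v+a-u|^p\dx .
\]
\end{proposition}

\begin{proof}
We sum \eqref{mix} over $T$. The first term contributes at most $C\lambda(T)$ in
the limit. The second is $\sum_y\kappa_k(y)\langle g_k\rangle_{T+y}$, where
\[
g_k=|\nabla_ku_k|^p+|\nabla_kv_k|^p+(1+\Lip\psi)^p|v_k+a-u_k|^p .
\]
The sums $\langle g_k\rangle_{T+y}$ are bounded uniformly in $k$ and $y$, so the
terms with $|y|>\delta$ are negligible. The others add up to at most
$C\langle g_k\rangle_{T_\delta}$, where $T_\delta\subset U$ is the closed
$\delta$-neighbourhood of $T$. By \eqref{basic} and the strong convergence of
$u_k$ and $v_k$,
\[
\limsup_k\,\langle g_k\rangle_{T_\delta}
\le C\lambda(T_\delta)+(1+\Lip\psi)^p\int_{T_\delta}|v+a-u|^p\dx .
\]
It remains to let $\delta\to0$.
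\end{proof}

Let $u\in W_0^{1,p}(B;\RR^n)$. We call {\em optimal} a sequence $u_k\in X_k$ with
$u_k\to u$ and $E_k(u_k,\RR^N)\to G(u)$. Such a sequence is admissible by
Proposition \ref{upper} and \eqref{basic}. Its energy measures are supported in a
fixed compact set. Hence every subsequence has a further subsequence along which
they converge in $\RR^N$ to a measure $\mu$, and $\mu(\RR^N)=G(u)$. Any such $\mu$
will be called a {\em limit measure} of $(u_k)$.

\begin{proposition}[Comparison]\label{comparison}
Let $u_k\to u$ be optimal, $v_k\to v$ admissible, and $U\subset B$ open. Suppose
that, along a common subsequence, $E_k(u_k,\cdot)\to\mu$ in $\RR^N$ and
$E_k(v_k,\cdot)\to\nu$ in $U$, with $\nu(U)<+\infty$. Then for all $\eta\in(0,1)$
\begin{equation}\label{key}
\mu\le\nu+C\eta\,(\mu+\nu+\LL)+C\eta^{-p}|\nabla u-\nabla v|^p\LL
\qquad\hbox{in }U.
\end{equation}
\end{proposition}

\begin{proof}
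Put $\lambda=\mu+\nu+\LL$ and $D=\int_U|\nabla u-\nabla v|^p\dx$. The measures are
regular, and $U$ may be replaced by any of its open subsets. It therefore
suffices to show that for every compact $S\subset U$
\begin{equation}\label{goal}
\mu(S)\le\nu(U)+C\eta\lambda(U)+C\eta^{-p}D .
\end{equation}

Tile $\RR^N$ by closed cubes $Q$ of side $h<1$, with $h$ so small that the cubes
meeting $S$ are contained in $U$. Let $Q'$ be the open cube concentric with $Q$ of
side $(1-\eta)h$, and let $L$ be the complement of the union of all the $Q'$. A
given point belongs to $L$ for a fraction $1-(1-\eta)^N\le N\eta$ of the
translates of the tiling. By Fubini's theorem we can choose a translate with
\begin{equation}\label{shift}
\lambda(U\cap L)\le N\eta\,\lambda(U).
\end{equation}
From here on $Q$ ranges over the finitely many cubes that meet $S$. Let $a_Q$ be
the mean of $u-v$ on $Q$. By Poincar\'e's inequality,
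\begin{equation}\label{poincare}
\sum_Q\int_Q|v+a_Q-u|^p\dx\le Ch^pD .
\end{equation}
Choose $\psi_Q:\RR^N\to[0,1]$ supported in the interior of $Q$, equal to $1$ near
$\overline{Q'}$, and with $\Lip\psi_Q\le C/(\eta h)$. Set
\[
w_k=u_k+\sum_Q\psi_Q\,(v_k+a_Q-u_k).
\]
By \eqref{product} this sequence is admissible, and by \eqref{poincare} its limit
$w^h$ satisfies $\|w^h-u\|_{L^p}^p\le Ch^pD$.

Let $O$ be the complement of the union of the interiors of the cubes $Q$. The
function $w_k$ equals $u_k$ near $O$, it equals $v_k+a_Q$ near $\overline{Q'}$,
and it equals $\psi_Q(v_k+a_Q)+(1-\psi_Q)u_k$ near $Q\setminus Q'$. These closed
sets cover $\RR^N$, and the neighbourhoods do not depend on $k$. Applying (L) on
each of them, and Proposition \ref{layer} on $Q\setminus Q'$, we find
\begin{align*}
G(w^h)&\le\liminf_kE_k(w_k,\RR^N)\\
&\le\mu(O)+\sum_Q\nu(\overline{Q'})+C\sum_Q\lambda(Q\setminus Q')
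+\frac C{(\eta h)^p}\sum_Q\int_Q|v+a_Q-u|^p\dx .
\end{align*}
The sets $\overline{Q'}$ are disjoint. The sets $Q\setminus Q'$ lie in $U\cap L$
and overlap at most $2^N$ times. Since $O\cap S\subset U\cap L$ and
$\mu(\RR^N)=G(u)$, we also have $\mu(O)\le G(u)-\mu(S)+\lambda(U\cap L)$. Thus, by
\eqref{shift} and \eqref{poincare},
\[
G(w^h)\le G(u)-\mu(S)+\nu(U)+C\eta\lambda(U)+C\eta^{-p}D .
\]
As $h\to0$ we have $w^h\to u$, so that $G(u)\le\liminf_{h\to0}G(w^h)$. Since $G(u)$
is finite, \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
{\em Step 1: the integrand.} Let $\mu$ be a limit measure of an optimal sequence
for $u\in W_0^{1,p}(B;\RR^n)$. Apply \eqref{key} with $v_k=0$ and $U=B$, along a
further subsequence. Then $\nu\le C\LL$ by \eqref{basic}. Fixing $\eta$ so small
that the term $C\eta\mu$ can be absorbed on the left, we get
\begin{equation}\label{density}
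\mu=g\LL\quad\hbox{in }B,\qquad0\le g\le C(1+|\nabla u|^p).
\end{equation}

For each matrix $M$ with rational entries choose $u^M\in C_c^\infty(B;\RR^n)$ equal
to $Mx$ in $\Omega$, and an optimal sequence $u_k^M$ for it. By a diagonal
argument, pass to a subsequence along which the energy measures of all these
sequences converge. This is the subsequence $(\e_k)$ of the statement. Let
$f(\cdot,M)$ be the density in $\Omega$ of the limit measure of $(u_k^M)$.

Let $u$, $\mu$ and $g$ be as in \eqref{density}, with $\mu$ obtained along any
subsequence of $(\e_k)$. Both $(u_k)$ and $(u_k^M)$ are optimal, so \eqref{key}
applies in both directions. Together with \eqref{density} it gives
\begin{equation}\label{pointwise}
|g(x)-f(x,M)|\le C\eta\bigl(1+|\nabla u(x)|^p+|M|^p\bigr)
+C\eta^{-p}|\nabla u(x)-M|^p
\end{equation}
for a.e.\ $x\in\Omega$ and all rational $M$ and $\eta\in(0,1)$. Take first
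$u=u^{M'}$ with $M'$ rational. Then \eqref{pointwise} says that, for $x$ outside a
null set, the functions $f(x,\cdot)$ are uniformly equicontinuous on bounded sets
of rational matrices. They therefore extend continuously to $\RR^{n\times N}$. On
this null set, and on those discarded below, we set $f(x,M)=c|M|^p$. We obtain a
Carath\'eodory function. For general $u$, let $M\to\nabla u(x)$ and then
$\eta\to0$ in \eqref{pointwise}. This shows that {\em every} limit measure of an
optimal sequence for $u$ satisfies
\begin{equation}\label{identified}
\mu=f(x,\nabla u)\LL\qquad\hbox{in }\Omega.
\end{equation}
The upper bound in \eqref{growth} follows from \eqref{density}. For the lower
bound, let $M$ be rational and $A\subset\subset\Omega$ an open cube. By (H3) and
\eqref{wlsc},
\[
\int_{\overline A}f(x,M)\dx\ge\limsup_kE_k(u_k^M,A)\ge c(|M|^p-1)|A| ,
\]
and we conclude by Lebesgue differentiation and continuity in $M$.

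\smallskip
{\em Step 2: the limsup inequality.} Extend $u\in W^{1,p}(\Omega;\RR^n)$ to an
element of $W_0^{1,p}(B;\RR^n)$, and let $u_k$ be optimal for it. The restrictions
of $u_k$ to $Z_k(\Omega)$ converge to $u$ in $L^p(\Omega;\RR^n)$, because restricting
only replaces $u_k$ by $0$ on a subset of $\Omega$ of vanishing measure. Given
$A\in\mathcal A(\Omega)$, take a subsequence that realizes
$\limsup_kF_k(u_k,A)$ and has a limit measure $\mu$. By \eqref{density},
\eqref{identified} and $|\partial\Omega|=0$,
\[
F''(u,A)\le\limsup_kF_k(u_k,A)\le\mu(\overline A)
=\int_{\overline A\cap\Omega}f(x,\nabla u)\dx .
\]

{\em Step 3: the liminf inequality.} Let $u$ and $u_k$ be as in Step 2, and let
$v_k\to u$ in $L^p(\Omega;\RR^n)$. We may assume that $F_k(v_k,A)$ converges to a
finite limit. Fix an open set $U\subset\subset A$ and $\zeta\in C_c^\infty(A)$ equal
to $1$ near $\overline U$. By (H3) and \eqref{product} the sequence $\zeta v_k$ is
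admissible, with limit $\zeta u$. By (L),
\[
E_k(\zeta v_k,U)\le E_k(v_k,U)+o(1)\le F_k(v_k,A)+o(1).
\]
Along a subsequence, $E_k(\zeta v_k,\cdot)\to\nu$ in $U$ and $(u_k)$ has a limit
measure $\mu$. Since $\zeta u=u$ in $U$, letting $\eta\to0$ in \eqref{key} gives
$\mu\le\nu$ in $U$. Hence
\[
\int_Uf(x,\nabla u)\dx=\mu(U)\le\nu(U)\le\lim_kF_k(v_k,A).
\]
Letting $U$ increase to $A$ completes the proof of \eqref{sandwich}, and so of the
assertions that follow it.

If $u\in L^p(\Omega;\RR^n)$ and $F'(u,\Omega)<+\infty$, then (H3) and \eqref{wlsc}
give $c\int_U|\nabla u|^p\dx\le F'(u,\Omega)+C$ for all open
$U\subset\subset\Omega$. Thus $u\in W^{1,p}(\Omega;\RR^n)$. Together with
\eqref{sandwich} for $A=\Omega$, this proves the $\Gamma$-convergence to $F$.

\smallskip
{\em Step 4: quasiconvexity.} This is the classical consequence of lower
semicontinuity. Let $Y=(0,1)^N$, extend $\varphi\in C_c^\infty(Y;\RR^n)$
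periodically, and let $A\subset\Omega$ be an open cube. The functions
$Mx+h\varphi(x/h)$ converge to $Mx$ as $h\to0$. By \eqref{local} and the lower
semicontinuity of $F'(\cdot,A)$,
\begin{align*}
\int_Af(x,M)\dx&\le\lim_{h\to0}\int_Af\bigl(x,M+\nabla\varphi(x/h)\bigr)\dx\\
&=\int_A\int_Yf(x,M+\nabla\varphi(y))\,\mathrm dy\dx .
\end{align*}
The equality is the Riemann--Lebesgue lemma if $\nabla\varphi$ is replaced by a
periodic step function, and it follows in general by uniform approximation and
the equicontinuity of $f(x,\cdot)$. Differentiating with respect to $A$, we get
$f(x,M)\le\int_Yf(x,M+\nabla\varphi(y))\,\mathrm dy$ for a.e.\ $x$, for all
rational $M$ and all $\varphi$ in a countable $C^1$-dense family. By continuity,
$f(x,\cdot)$ is quasiconvex for these $x$.
\end{proof}

\section{Localization on irregular open sets}\label{OPEN}
Formula \eqref{local} cannot hold for all open sets, whatever the energies and
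the subsequence.

\begin{example}
The set $\bigcup_kZ_k(\Omega)$ is countable, so it is contained in some
$A\in\mathcal A(\Omega)$ with $|A|<|\Omega|$. Then
$F_k(\cdot,A)=F_k(\cdot,\Omega)$ for every $k$. On the other hand, \eqref{growth}
gives $\int_Af(x,M)\dx<\int_\Omega f(x,M)\dx$ when $|M|>1$. Hence \eqref{local}
fails for $A$ and $u=Mx$.
\end{example}

The only obstruction is that counting nodes may not give the volume of $A$.

\begin{proposition}
In the setting of Theorem {\rm\ref{main}}, formula \eqref{local} holds for all
$u\in W^{1,p}(\Omega;\RR^n)$ and every $A\in\mathcal A(\Omega)$ such that
\begin{equation}\label{count}
\e_k^N\,\#Z_k(A)\to|A| .
\end{equation}
There are energies satisfying {\rm(H1)--(H5)} for which \eqref{count} is also
necessary.
\end{proposition}

\begin{proof}
By \eqref{sandwich}, only the limsup inequality has to be proved. Since
$F''(\cdot,A)$ is lower semicontinuous and the integral is continuous on
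$W^{1,p}(\Omega;\RR^n)$, we may assume $u\in C_c^\infty(B;\RR^n)$. Let $u_k$ be
optimal for $u$. Take a finite union of closed cubes $S\subset A$, a function
$\psi\in C_c^\infty(A;[0,1])$ equal to $1$ near $S$, and a compact neighbourhood
$S'\subset A$ of its support. Put $w_k=\psi u_k+(1-\psi)u$.

Pass to a subsequence that realizes $\limsup_kF_k(w_k,A)$ and along which the
energy measures of $u_k$ and of $u$ converge. In $B$ both limits are at most
$C(u)\LL$, by \eqref{density} and Proposition \ref{upper}. We use (L) and
\eqref{identified} on $S$, Proposition \ref{layer} on
$S'\setminus\operatorname{int}S$, and (L) with Proposition \ref{upper} on
$A\setminus S'$. This gives
\[
F''(u,A)\le\int_Sf(x,\nabla u)\dx+C(u)|A\setminus S|
+C(u)\limsup_k\e_k^N\,\#Z_k(A\setminus S).
\]
By \eqref{count} the last upper limit equals $|A\setminus S|$, which can be made
arbitrarily small.

For the necessity, take $\phi_i^\e(z)=1+|\nabla_\e z(i)|^p$ at inner nodes and
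$\phi_i^\e=1$ at the others. Then $F'(0,A)$ and $F''(0,A)$ are the lower and the
upper limit of $\e_k^N\#Z_k(A)$. Testing on cubes shows that $f(x,0)=1$ a.e., so
\eqref{local} for $u=0$ is exactly \eqref{count}.
\end{proof}

\end{document}
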